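\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Short proofs in mean field type control]{Short proofs of existence and uniqueness for the system of mean field type control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the existence and uniqueness theorems of Achdou and Lauri\`ere for the forward-backward system of mean field type control. For the congestion Hamiltonian $-|p|^\beta(1+\rho*m)^{-\alpha}$, existence follows from a single differential inequality satisfied by the Hamiltonian along a solution. The argument needs neither the smallness of the kernel $\rho$ nor the restriction $\beta\le 2$.
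\end{abstract}

\maketitle

\section{Introduction}

Two theories describe large populations of identical agents who optimize a cost. In the mean field games of J-M.~Lasry and P-L.~Lions \cite{LL}, an agent takes the distribution of the population as given. In mean field type control, see A.~Bensoussan, J.~Frehse and P.~Yam \cite{BFY} and R.~Carmona, F.~Delarue and A.~Lachapelle \cite{CDL}, one feedback is chosen for everybody, and its effect on the distribution enters the optimization. This adds to the Hamilton-Jacobi-Bellman (HJB) equation a term which is nonlocal in the gradient of the unknown, and which may be as large as the Hamiltonian.

Y.~Achdou and M.~Lauri\`ere \cite{AL} proved three theorems on the resulting system: existence for Hamiltonians which are Lipschitz continuous in $p$, existence for the congestion Hamiltonian $-|p|^\beta(1+\rho*m)^{-\alpha}$ when $1<\beta\le2$ and $\rho$ is small, and uniqueness under a convexity condition. The second one is the hardest. Its proof combines the first theorem with a truncation, an energy estimate, uniform bounds on the value function, entropy and Sobolev estimates for the Fokker-Planck equation, and a long Bernstein argument whose details are omitted. Whether $\rho$ has to be small is left open there.

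Later works deal with neighbouring problems. Weak solutions for local congestion are constructed in \cite{AL2}. General non-separable Hamiltonians are treated for small data by D.~Ambrose \cite{Am}, and for short horizons by M.~Cirant, R.~Gianni and P.~Mannucci \cite{CGM}. J.~Carrillo, E.~Pimentel and V.~Voskanyan \cite{CPV} solve a control system whose nonlocal term is linear in the gradient. Z.~Kobeissi \cite{Ko} applies Bernstein's method to mean field games of controls, and closes the estimates under restrictions on the size or the growth of the coupling, or on the horizon. We are not aware of another proof of the congestion theorem of \cite{AL}.

Our main purpose is to give a short one, valid for all $\beta>1$ and all smooth $\rho\ge0$. We apply the linearized HJB operator to the Hamiltonian itself, and use the resulting inequality twice. Integrated against the density, it bounds the nonlocal term, because its two superlinear terms cancel. It then bounds the gradient, by the maximum principle. No other a priori estimate and no truncation is needed. The proof consists of \S~\ref{sec:not} and \S~\ref{sec:cong}; besides the maximum principle, it uses only H\"older estimates for the heat equation and the Leray-Schauder theorem. The two other theorems of \cite{AL} are obtained in the same setting, in \S~\ref{sec:bdd} and \S~\ref{sec:uniq}. The first of them requires a hypothesis which is tacit in \cite{AL}, see Remark~\ref{rem:tacit}.

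Several ingredients are borrowed. Applying the maximum principle to a convex function of the gradient is Bernstein's method. Integrating such inequalities against a solution of the Fokker-Planck equation is the adjoint method of L.~C.~Evans \cite{Ev}, and our cancellation is a form of the conservation of energy, which is used with that method in \cite{CGMT}. A bound on a nonlocal term, uniform in time, is also the key step of \cite{GB} for a different model. Duhamel's formula is used for forward-backward systems in \cite{Am}.

\subsection{Model and assumptions}

Fix $T>0$ and $\nu>0$, and let $\T^d=\R^d/\Z^d$ and $Q=(0,T)\times\T^d$. Let $\cM$ be the set of probability densities on $\T^d$, with the $L^1$ distance. Agents who use the feedback $v$ move according to $dX_t=g[m(t)](X_t,v(t,X_t))\,dt+\sqrt{2\nu}\,dW_t$, where $m(t)$ is the density of $X_t$. They pay a running cost $\ell[m](x,v)$ and a terminal cost $u_T$. The Hamiltonian is
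\[
H[m](x,p)=\min_v\big(\ell[m](x,v)+p\cdot g[m](x,v)\big).
\]
Only $H$ matters below. We assume that it is continuous in $(x,p)$, differentiable in $p$, and Fr\'echet differentiable in $m\in L^1(\T^d)$ near $\cM$, with a derivative $\partial_mH[m](x,p)\in L^\infty(\T^d)$ which is continuous in $(x,p)$. Throughout the paper,
\begin{itemize}
\item[$(H_0)$] $u_T$ and $m_0$ are smooth functions on $\T^d$, and $m_0\in\cM$.
\end{itemize}
For $m\in\cM$ and $q\in C(\T^d;\R^d)$, set
\begin{align*}
G[m,q](x)&=\int_{\T^d}\partial_mH[m](\xi,q(\xi))(x)\,m(\xi)\,d\xi,\\
N[m,q]&=\Big(H[m](\cdot,q)+G[m,q],\ \partial_pH[m](\cdot,q)\Big).
\end{align*}
The optimality system of \cite{BFY,AL} can then be written
\begin{gather}
\partial_tu+\nu\Delta u+f=0,\qquad u(T)=u_T,\label{hjb}\\
\partial_tm-\nu\Delta m+\dv(mb)=0,\qquad m(0)=m_0,\label{fp}\\
(f(t),b(t))=N[m(t),\nabla u(t)].\label{cpl}
\end{gather}
We call $(u,m)$ a \emph{solution} if $u$, $\nabla u$, $m$, $f$ and $b$ are continuous on $\bar Q$, $m(t)\in\cM$ for all $t$, and the equations hold in the sense of distributions.

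\section{Existence results}

We take the pair $(f,b)$ as the unknown. Existence then reduces to a bound on this pair in the uniform norm.

\subsection{Notations and a continuation principle}\label{sec:not}

For a non-integer $r>0$, we write $\cC^r$ for the parabolic H\"older space $\cC^{r/2,r}(\bar Q)$ of \cite{LSU}, with exponent $r/2$ in time and $r$ in space. These spaces are stable under products, composition with smooth functions and convolution in $x$, and $\nabla$ maps $\cC^{r+1}$ to $\cC^r$. Let $P_t=e^{\nu t\Delta}$ and
\[
Sw(t)=\int_0^tP_{t-s}w(s)\,ds,\qquad S^*w(t)=\int_t^TP_{s-t}w(s)\,ds .
\]
By the classical theory of the heat equation, $S$ and $S^*$ are bounded operators
\begin{equation}\label{heat}
C(\bar Q)\to\cC^{1+\theta}\quad(0<\theta<1),\qquad\quad \cC^r\to\cC^{r+2}.
\end{equation}
See \cite{LSU}, Theorem IV.9.1 and Lemma II.3.3 for the first assertion, and Theorem IV.5.1 for the second.

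For $k>0$, we use on $C(\bar Q)$ the equivalent norms $\|w\|_k=\sup e^{-kt}|w|$ and $\|w\|^*_k=\sup e^{-k(T-t)}|w|$. Since $\|\nabla P_t\varphi\|_\infty\le Ct^{-1/2}\|\varphi\|_\infty$ and $\int_0^\infty t^{-1/2}e^{-kt}dt=\sqrt{\pi/k}$, we have
\begin{equation}\label{weight}
\|\nabla Sw\|_k\le Ck^{-1/2}\|w\|_k,\qquad \|\nabla S^*w\|^*_k\le Ck^{-1/2}\|w\|^*_k ,
\end{equation}
with $C=C(d,\nu)$. Finally, let $X=C(\bar Q;\R\times\R^d)$.

\begin{lemma}\label{lem:lin}
For $(f,b)\in X$, the linear problems \eqref{hjb} and \eqref{fp} have unique continuous solutions $u$ and $m$, and $m(t)\in\cM$ for all $t$. The map $(f,b)\mapsto(m,\nabla u)$ is continuous from $X$ to $X$, and sends bounded sets to bounded subsets of $\cC^\theta$ for all $\theta\in(0,1)$. Moreover, for every non-integer $r>0$,
\begin{equation}\label{reg}
f\in\cC^r\ \Longrightarrow\ u\in\cC^{r+2},\qquad\quad mb\in\cC^r\ \Longrightarrow\ m\in\cC^{r+1}.
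\end{equation}
\end{lemma}

\begin{proof}
The two problems are equivalent to
\begin{equation}\label{duh}
u=P_{T-t}u_T+S^*f,\qquad m=P_tm_0-\dv S(mb).
\end{equation}
Let $b$ vary in a bounded set. By \eqref{weight}, the operator $m\mapsto\dv S(mb)$ has norm at most $1/2$ for $\|\cdot\|_k$ if $k$ is large, and it depends continuously on $b$. So $m$ exists, is unique, remains bounded and depends continuously on $b$. The continuity of $f\mapsto\nabla u$, the H\"older bounds and \eqref{reg} follow from \eqref{heat} and \eqref{duh}. If $b$ is smooth, so is $m$ by \eqref{reg}; then $m(t)\in\cM$ by the maximum principle and the conservation of mass. This extends to all $b$ by continuity.
\end{proof}

The Leray-Schauder theorem \cite{LS} will be used in the following form. \emph{Let $\cF:[0,1]\times X\to X$ be continuous, send bounded sets to relatively compact sets, and satisfy $\cF(0,\cdot)=0$. If the fixed points of the maps $\cF(\lambda,\cdot)$, $0<\lambda<1$, form a bounded set, then $\cF(1,\cdot)$ has a fixed point.} No estimate is required at $\lambda=1$: if $\cF(1,\cdot)$ had no fixed point, the degree of $I-\cF(\lambda,\cdot)$ on a large ball would be defined for all $\lambda\in[0,1]$, and would pass from $1$ to $0$.

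\begin{proposition}\label{prop:cont}
Let $H^\lambda$, $0\le\lambda\le1$, be Hamiltonians with $H^0=0$ and $H^1=H$, such that the associated map $(\lambda,m,q)\mapsto N^\lambda[m,q]$ is continuous from $[0,1]\times\cM\times C(\T^d;\R^d)$ to $C(\T^d;\R\times\R^d)$. Assume that there is a constant $C$ such that, for $0<\lambda<1$, every solution of the system with Hamiltonian $H^\lambda$ satisfies
\begin{equation}\label{goal}
\|f\|_\infty+\|b\|_\infty\le C.
\end{equation}
Then \eqref{hjb}--\eqref{cpl} has a solution, with $u\in\cC^{1+\theta}$ and $m\in\cC^\theta$ for all $\theta\in(0,1)$.
\end{proposition}

\begin{proof}
Set $\cF(\lambda,f,b)(t)=N^\lambda[m(t),\nabla u(t)]$, where $(u,m)$ is given by Lemma~\ref{lem:lin}. The map $(f,b)\mapsto(m,\nabla u)$ is compact by Ascoli's theorem, and $\cF$ is its composition with a continuous map. The fixed points of $\cF(\lambda,\cdot)$ correspond to the solutions of the system with Hamiltonian $H^\lambda$, so the Leray-Schauder theorem applies. The regularity comes from \eqref{heat} and \eqref{duh}.
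\end{proof}

\subsection{Hamiltonians with bounded $\partial_pH$}\label{sec:bdd}

We keep the labels of \cite{AL}, whose assumption $(H_4)$ will not be needed. There is a constant $K$ such that, for all $m,m_1,m_2\in\cM$, $x\in\T^d$, $p\in\R^d$ and $q_1,q_2\in C(\T^d;\R^d)$,
\begin{itemize}
\item[$(H_1)$] $|H[m](x,0)|\le K$;
\item[$(H_2)$] $\partial_pH[m]$ is bounded by $K$ and $K$-Lipschitz on $\T^d\times\R^d$;
\item[$(H_3)$] $\|\partial_mH[m](x,p)\|_{C^1(\T^d)}\le K(1+|p|)$;
\item[$(H_5)$] $\|G[m_1,q_1]-G[m_2,q_2]\|_\infty\le K\big(\|m_1-m_2\|_{L^1}+\|q_1-q_2\|_\infty\big)$.
\end{itemize}
These assumptions imply
\begin{align}
|H[m_1](x,p)-H[m_2](x,p)|&\le K(1+|p|)\,\|m_1-m_2\|_{L^1},\label{Hm}\\
|\partial_pH[m_1](x,p)-\partial_pH[m_2](x,p)|&\le C(1+|p|)\,\|m_1-m_2\|_{L^1}^{1/2}.\label{Hpm}
\end{align}
For \eqref{Hm}, use $(H_3)$ on the segment $[m_1,m_2]$. For \eqref{Hpm}, replace each partial derivative by a difference quotient of step $\delta=\|m_1-m_2\|_{L^1}^{1/2}\le\sqrt2$. The error is at most $K\delta$ by $(H_2)$, and the two quotients differ by at most $2K(1+|p|+\delta)\delta$ by \eqref{Hm}.

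\subsubsection{A priori estimate}

Consider a solution for the Hamiltonian $H^\lambda=\lambda H$, $0<\lambda<1$. Since $m(t)\in\cM$, $(H_1)$--$(H_3)$ give $|b|\le K$ and $\|f(t)\|_\infty\le2K(1+\|\nabla u(t)\|_\infty)$. Hence, by \eqref{duh} and \eqref{weight},
\[
\|f\|_k^*\le 2K\big(1+\|\nabla u_T\|_\infty+Ck^{-1/2}\|f\|_k^*\big).
\]
Choosing $k$ large, we obtain \eqref{goal}.

\subsubsection{The existence theorem}

\begin{theorem}\label{th:bdd}
Assume $(H_0)$--$(H_3)$ and $(H_5)$. Then \eqref{hjb}--\eqref{cpl} has a solution with $u,m\in\cC^{(1+\theta)/2,1+\theta}(\bar Q)$ for all $\theta\in(0,1)$. It satisfies $u\in\cC^{1+\theta/2,2+\theta}(\bar Q)$ as soon as
\begin{equation}\label{tacit}
\sup_{m\in\cM}\|H[m](\cdot,0)\|_{C^\theta(\T^d)}<\infty .
\end{equation}
\end{theorem}

\begin{proof}
The map $N$ is continuous by $(H_2)$, $(H_5)$, \eqref{Hm} and \eqref{Hpm}. Proposition~\ref{prop:cont} gives a solution with $u\in\cC^{1+\theta}$ and $m\in\cC^\theta$ for all $\theta<1$.

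If $m\in\cC^s$ with $s<2$, then $b\in\cC^{s/2}$ by $(H_2)$ and \eqref{Hpm}, so $m\in\cC^{1+s/2}$ by \eqref{reg}. Starting from $s=1/2$, the iterates of $s\mapsto1+s/2$ tend to $2$. Thus $m\in\cC^{1+\theta}$ for all $\theta<1$.

Next, $G[m,\nabla u]\in\cC^\theta$, by $(H_3)$ in space and $(H_5)$ in time. Write
\[
H[m](x,p)=H[m](x,0)+\int_0^1p\cdot\partial_pH[m](x,\tau p)\,d\tau .
\]
Then \eqref{tacit}, $(H_2)$ and \eqref{Hm} show that $H[m](\cdot,\nabla u)\in\cC^\theta$. So $f\in\cC^\theta$, and $u\in\cC^{2+\theta}$ by \eqref{reg}.
\end{proof}

\begin{remark}\label{rem:tacit}
Condition \eqref{tacit} is not listed in \cite[Theorem 1]{AL}, but Step 4 of \S~2.2.1 there uses a H\"older bound on $H[m(t)](x,0)$. Some condition of this kind is necessary. Take $m_0=1+\frac12\cos2\pi x_1$, a nonzero $\chi\in C_c^\infty((1,2))$, and $H[m](x,p)=V(x,\sigma(m))$, where
\[
V(x,s)=\sum_{n\ge1}8^{-n}\chi(2^ns)\sin(2\pi\,n!\,x_1),\qquad \sigma(m)=\int_{\T^d}(m_0-m)\cos2\pi x_1\,dx .
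\]
This corresponds to $g=0$ and $\ell=|v|^2+V$. For each $s$, $V$ and $\partial_sV$ are smooth in $x$, and $V$, $\partial_sV$, $\partial_s^2V$ are bounded, so all the assumptions listed in \cite{AL} hold. Here $m(t)=P_tm_0$, and $\sigma(m(t))$ covers an interval $[0,s_0]$ with $s_0>0$. On this interval, $V(\cdot,s)$ is unbounded in every $C^\theta(\T^d)$, whereas $G$ is uniformly Lipschitz in $x$. Hence $f\notin\cC^\theta$ and $u\notin\cC^{2+\theta}$.
\end{remark}

\subsection{The congestion Hamiltonian}\label{sec:cong}

Let $\alpha>0$, $\beta>1$, and let $\rho\ge0$ be smooth on $\T^d$. We now take
\begin{equation}\label{cong}
H[m](x,p)=-\frac{|p|^\beta}{(1+(\rho*m)(x))^\alpha}.
\end{equation}
We join it to $0$ by a path which also removes the singularity at $p=0$:
\[
H^\lambda[m](x,p)=-\frac{\Phi_\lambda(p)}{(1+(\rho*m)(x))^\alpha},\qquad \Phi_\lambda(p)=\lambda\big(1-\lambda+|p|^2\big)^{\beta/2}.
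\]
For $0<\lambda<1$, the function $\Phi=\Phi_\lambda$ is smooth and positive, and
\begin{equation}\label{Phi}
|D\Phi|\le\beta(1+\Phi),\qquad \xi\cdot D^2\Phi\,\xi\ge\kappa\,\frac{(D\Phi\cdot\xi)^2}{\Phi}\quad\forall\xi\in\R^d,
\end{equation}
where $\kappa=1-1/\beta>0$. The first inequality follows from $y^{\beta-1}\le1+y^\beta$ for $y\ge0$. The second one expresses the convexity of $\Phi^{1/\beta}=\lambda^{1/\beta}\sqrt{1-\lambda+|p|^2}$.

\subsubsection{A priori estimates}

Let $(u,m)$ be a solution for $H^\lambda$, $0<\lambda<1$. Below, $\Phi$ and its derivatives are evaluated at $\nabla u$. Set
\[
a=(1+\rho*m)^{-\alpha},\qquad h=a\,\Phi,\qquad E(t)=\int_{\T^d}m\,h\,dx .
\]
With $\tilde\rho(x)=\rho(-x)$, the coupling \eqref{cpl} reads
\begin{equation}\label{fbG}
f=G-h,\qquad b=-a\,D\Phi,\qquad G=\alpha\,\tilde\rho*\frac{m\,h}{1+\rho*m}.
\end{equation}
If $m,\nabla u\in\cC^r$, then $f,mb\in\cC^r$, and $m,\nabla u\in\cC^{r+1}$ by \eqref{reg}. Starting from Lemma~\ref{lem:lin}, we see that $u$ and $m$ are smooth on $\bar Q$.

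The constants $C$ will depend only on $d$, $T$, $\nu$, $\alpha$, $\beta$, $\|\rho\|_{C^2}$ and $\|\nabla u_T\|_\infty$. Since $m(t)\in\cM$, letting the derivatives fall on $\rho$ and using \eqref{Phi}, we get
\begin{equation}\label{easy}
\begin{gathered}
C^{-1}\le a\le1,\qquad|\nabla a|+|\Delta a|\le C,\qquad |b|\le C(1+h),\\
|G|+|\nabla G|+|\Delta G|\le CE .
\end{gathered}
\end{equation}
So \eqref{goal} will follow from an upper bound on $h$. Note that $h(T,\cdot)\le C$.

\medskip
\noindent{\bf Step 1: a differential inequality for $h$.}
Let $L=\partial_t+\nu\Delta+b\cdot\nabla$. By the chain rule and the equation $\partial_tu=-\nu\Delta u+h-G$,
\begin{equation}\label{dth}
\partial_th=\Phi\,\partial_ta-b\cdot\nabla\partial_tu
=\Phi\,\partial_ta+\nu\,b\cdot\nabla\Delta u-b\cdot\nabla h+b\cdot\nabla G .
\end{equation}
With $\xi_i=\partial_i\nabla u$, we also have
\begin{equation}\label{laph}
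\begin{split}
\Delta h+b\cdot\nabla\Delta u
&=\Phi\,\Delta a+\sum_{i=1}^d\big(2\,\partial_ia\;D\Phi\cdot\xi_i+a\;\xi_i\cdot D^2\Phi\,\xi_i\big)\\
&\ge\Phi\Big(\Delta a-\frac{|\nabla a|^2}{\kappa a}\Big)\ \ge\ -Ch .
\end{split}
\end{equation}
Here we have used \eqref{Phi}, completed the square in $D\Phi\cdot\xi_i$, and then used \eqref{easy}. Adding $\nu$ times \eqref{laph} to \eqref{dth} gives
\begin{equation}\label{key}
Lh\ \ge\ \Phi\,\partial_ta+b\cdot\nabla G-Ch .
\end{equation}

\medskip
\noindent{\bf Step 2: a bound on $E$.}
By \eqref{fp}, $E'=\int_{\T^d}m\,Lh$. By the formula for $G$ in \eqref{fbG}, and \eqref{fp} again,
\begin{align*}
\int_{\T^d}m\,\Phi\,\partial_ta&=-\alpha\int_{\T^d}\frac{m\,h}{1+\rho*m}\,(\rho*\partial_tm)\\
&=-\int_{\T^d}G\,\partial_tm=-\int_{\T^d}m\,(\nu\Delta G+b\cdot\nabla G).
\end{align*}
Therefore, when \eqref{key} is integrated against $m$, the terms $b\cdot\nabla G$ cancel:
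\[
E'\ge-\nu\int_{\T^d}m\,\Delta G-CE\ge-CE .
\]
Hence $E(t)\le e^{C(T-t)}E(T)\le C$.

\medskip
\noindent{\bf Step 3: a bound on $h$.}
Step 2 and \eqref{easy} give $|\nabla G|\le C$ and
\[
|\partial_ta|\le\alpha\,|\rho*\partial_tm|=\alpha\Big|\nu\Delta\rho*m-\sum_{i=1}^d\partial_i\rho*(mb_i)\Big|\le C(1+E)\le C .
\]
So \eqref{key} becomes $Lh\ge-C(1+h)$, that is, $L\big(e^{Ct}(1+h)\big)\ge0$. By the maximum principle, $e^{Ct}(1+h)$ attains its maximum at $t=T$. Thus $h\le C$, and \eqref{goal} is proved.

\subsubsection{The existence theorem}

\begin{theorem}\label{th:cong}
Assume $(H_0)$, and let $H$ be given by \eqref{cong}, with any $\alpha>0$, $\beta>1$ and smooth $\rho\ge0$. Then \eqref{hjb}--\eqref{cpl} has a solution such that
\[
u\in\cC^{1+\theta/2,2+\theta}(\bar Q),\qquad m\in\cC^{(1+\gamma)/2,1+\gamma}(\bar Q)
\]
for all $0<\theta<1$ and $0<\gamma<\min(1,\beta-1)$.
\end{theorem}

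\begin{proof}
Since $\beta>1$, $\Phi_\lambda(p)$ and $D\Phi_\lambda(p)$ are continuous in $(\lambda,p)\in[0,1]\times\R^d$. By \eqref{fbG}, $N^\lambda[m,q]$ is then continuous in $(\lambda,m,q)$. Proposition~\ref{prop:cont} gives a solution with $m,\nabla u\in\cC^\theta$ for all $\theta<1$. The function $|p|^\beta$ is locally Lipschitz, and its gradient is locally H\"older continuous with exponent $\min(1,\beta-1)$. Hence $f\in\cC^\theta$ and $mb\in\cC^\gamma$, and \eqref{reg} concludes the proof.
\end{proof}

\begin{remark}
Theorem 3 of \cite{AL} is the case $\beta\le2$, $\theta=\gamma$, $m_0>0$, under the further assumption $\alpha\|m_0\|_\infty\|\rho\|_{L^1}<\beta-1$. This assumption is thus unnecessary, which answers the question in \cite[Remark 4]{AL}.
\end{remark}

\section{Uniqueness}\label{sec:uniq}

We now assume that $(m,x,p)\mapsto H[m](x,p)$ is $C^1$ on $C(\T^d)\times\T^d\times\R^d$. Following \cite{AL}, set
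\[
\cH[m,q]=\int_{\T^d}m(x)\,H[m](x,q(x))\,dx .
\]
Differentiation under the integral shows that the derivative of $\cH[\cdot,q]$ at $m$ is the function $H[m](\cdot,q)+G[m,q]$.

Let $(u_1,m_1)$ and $(u_2,m_2)$ be two solutions, with coefficients $(f_i,b_i)$, and let $q_i=\nabla u_i$. By \eqref{duh},
\begin{equation}\label{diff}
q_1-q_2=\nabla S^*(f_1-f_2),\qquad m_2-m_1=\dv S(m_1b_1-m_2b_2).
\end{equation}
Since $S^*$ is the adjoint of $S$ in $L^2(Q)$, we obtain the duality identity of Lasry and Lions \cite{LL}:
\begin{equation}\label{dual}
\int_Q\Big((f_1-f_2)(m_2-m_1)+(m_1b_1-m_2b_2)\cdot(q_1-q_2)\Big)=0 .
\end{equation}
In \cite{AL}, the left-hand side is studied through the second derivatives of $\cH$. We use instead four tangent inequalities, as R.~T.~Rockafellar \cite{Ro} does to associate a monotone operator with a saddle function.

\begin{theorem}\label{th:uniq}
Assume $(H_0)$, that $H$ is $C^1$ as above, and that
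\begin{enumerate}
\item $\cH[\cdot,q]$ is strictly convex on $\cM\cap C(\T^d)$ for all $q\in C(\T^d;\R^d)$;
\item $H[m](x,\cdot)$ is strictly concave for all $m\in\cM\cap C(\T^d)$ and $x\in\T^d$.
\end{enumerate}
Then \eqref{hjb}--\eqref{cpl} has at most one solution.
\end{theorem}

\begin{proof}
At each time, and for $(i,j)=(1,2)$ and $(2,1)$, convexity and concavity give
\begin{align*}
\int_{\T^d}f_i\,(m_j-m_i)&\le\cH[m_j,q_i]-\cH[m_i,q_i],\\
\int_{\T^d}m_ib_i\cdot(q_i-q_j)&\le\cH[m_i,q_i]-\cH[m_i,q_j].
\end{align*}
The four right-hand sides add up to zero. By \eqref{dual}, the sum of the four left-hand sides has zero integral in time. All the terms are continuous in time, so the four inequalities are equalities. Strict convexity gives $m_1=m_2$, and strict concavity gives $q_1=q_2$ wherever $m_1>0$.

It follows, as in \cite[Remark 5]{AL}, that $G[m_1,q_1]=G[m_2,q_2]$. Since $\partial_pH$ is bounded on compact sets, $|f_1-f_2|\le C|q_1-q_2|$. By \eqref{diff} and \eqref{weight}, $\|f_1-f_2\|_k^*\le Ck^{-1/2}\|f_1-f_2\|_k^*$ for all $k>0$. Hence $f_1=f_2$, and $u_1=u_2$.
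\end{proof}

\begin{remark}
Theorem 4 of \cite{AL} assumes that $H$ is $C^2$, that (2) holds and that $D^2_{m,m}\cH$ is positive definite. The last condition implies (1), so that result is contained in Theorem~\ref{th:uniq}.
\end{remark}

\end{document}
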